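\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\np}{\mathrm{NP}}
\newcommand{\SD}{\mathit{SD}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\cost}{\mathrm{cost}}

\title{Collective Schedules:\\ Two Agents Suffice for Strong Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A collective schedule orders jobs of different lengths so as to stay close to the orders preferred by a group of agents. Pascual, Rzadca and Skowron proved that minimizing the agents' total tardiness is strongly $\np$-hard when the number $n$ of agents is part of the input. We prove that it is strongly $\np$-hard for every fixed $n\ge 2$, and that it has a polynomial-time approximation scheme for every fixed $n$. For each of their six delay costs we determine exactly for which $n$ minimizing the sum is hard. As a by-product, single-machine total weighted tardiness is strongly $\np$-hard even if every weight is $1$ or $2$.
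\end{abstract}

\section{Introduction}

Suppose that two districts share one construction crew. They agree on the list of works, and they know how long each work takes, but each district submits its own order. If a work is finished later than it would be in a district's order, that district suffers the delay. Which order minimizes the total delay?

This is the two-agent case of the rule $\Sigma$-$T$ of Pascual, Rzadca and Skowron~\cite{PRS}. Their main complexity theorem says that $\Sigma$-$T$ is strongly $\np$-hard. Its proof simulates a job of weight $s$ by $s$ agents who want that job first, so it needs an unbounded population. It leaves room for efficient algorithms when the decision is made by a few districts, parties or committee members.

For two agents there are reasons to expect such an algorithm. Tardiness is the average of lateness and absolute deviation, and both of these are easy to minimize for two agents. Moreover, the cost of a job grows at rate $0$, $1$ or $2$, and with rates $0$ and $1$ alone Lawler's algorithm~\cite{Lawler} runs in pseudo-polynomial time. We show that the second agent nevertheless makes the problem strongly hard.

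\subsection{Overview of Our Contributions}

Our main result is that $\Sigma$-$T$ is strongly $\np$-hard for every fixed number $n\ge2$ of agents (Theorem~\ref{thm:T}). The range is optimal, since a single agent can be given her preferred schedule. We then classify the sums of all six delay costs of~\cite{PRS} for every fixed $n$; see Table~\ref{tab:main}.

\begin{table}[h]
\centering
\begin{tabular}{l|l|l|l}
Rule & Earlier hardness & Polynomial & Strongly $\np$-hard\\ \hline
$\Sigma$-$T$, $\Sigma$-$E$ & unbounded $n$~\cite{PRS} & $n=1$ & $n\ge2$ (Theorem~\ref{thm:T})\\
$\Sigma$-$U$ & unbounded $n$~\cite{PRS} & $n=1$ & $n\ge2$ (Theorem~\ref{thm:U})\\
$\Sigma$-$\SD$ & & $n=1$ & $n\ge2$ (Theorem~\ref{thm:SD})\\
$\Sigma$-$D$ & $n=3,4$~\cite{Durand} & $n\le2$~\cite{Durand} & $n\ge3$ (\cite{Durand}, Proposition~\ref{prop:D})\\
$\Sigma$-$L$ & & all $n$~\cite{PRS} &
\end{tabular}
\caption{Sums of delay costs for a fixed number $n$ of agents. The rules are defined in Section~\ref{sec:model}, where $\Sigma$-$E$ is seen to be equivalent to $\Sigma$-$T$.}
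\label{tab:main}
\end{table}

Theorem~\ref{thm:T} excludes a fully polynomial-time approximation scheme (FPTAS) unless $\mathrm{P}=\np$. We show that the next best thing exists: $\Sigma$-$T$ has a polynomial-time approximation scheme (PTAS) for every fixed $n$ (Theorem~\ref{thm:ptas}).

We also strengthen the two-agent hardness of the $L_p$-norm of tardiness~\cite{PRS} from weak to strong (Theorem~\ref{thm:Lp}). Finally, both the reduction and the algorithm apply to the classic problem $1||\sum w_jT_j$. It is strongly $\np$-hard with any two distinct weights (Corollary~\ref{cor:wT}), and it has a PTAS with arbitrary weights.

\subsection{Related Work}

\textbf{Scheduling:} Total tardiness on one machine is weakly $\np$-hard~\cite{DuLeung}. It is solvable in pseudo-polynomial time, even with weights, provided that a longer job never has a larger weight~\cite{Lawler}. With unbounded weights it is strongly $\np$-hard~\cite{Lawler,LRB}. Hard deadlines also make the total tardiness~\cite{ChenYuan} and the number of late jobs~\cite{Yuan} strongly $\np$-hard. A fixed number of agents supplies neither unbounded weights nor hard deadlines, and we know of no earlier strong hardness result for bounded weights.

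For arbitrary nondecreasing cost functions, which include $\Sigma$-$T$, there is a $(4+\varepsilon)$-approximation~\cite{CMSV} and a quasi-polynomial approximation scheme~\cite{AHMVW}. A quasi-polynomial scheme is also known for weighted tardiness with release dates and preemption~\cite{ARW25}. We use the view of scheduling as a covering problem due to Bansal and Pruhs~\cite{BP}. Our PTAS builds on the work on weighted flow time~\cite{BGK,RW,ARW23}, and most directly on the relaxation of Rohwedder and Wiese~\cite{RW}.

\medskip\noindent
\textbf{Computational social choice:} Kemeny aggregation is $\np$-hard for four voters~\cite{DKNS} and, as shown recently, for three~\cite{Peters,Madarasi}. For collective schedules, Durand and Pascual~\cite{DP} studied axioms and proved that $\Sigma$-$D$ is $\np$-hard. The closest work is by Durand~\cite{Durand}, who showed that $\Sigma$-$D$ is easy for two agents and hard for three and for four. His results concern deviation rather than tardiness. Like him, we use long runs of unit jobs as separators, and our proof for $\Sigma$-$\SD$ adapts his layout.

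\section{The Collective Scheduling Model}\label{sec:model}

We follow~\cite{PRS} and write $[t]=\{1,\dots,t\}$. There are $m$ jobs with positive integer lengths $p_j$, and $n$ agents. A \emph{schedule} $\tau$ is an ordering of the jobs, executed on one machine from time $0$ without idle time or preemption. Job $j$ completes at time $C_j(\tau)$. Agent $a$ reports a schedule $\sigma_a$, and $d_{j,a}=C_j(\sigma_a)$ is her \emph{due date} for $j$. The six delay costs of a completion time $c$ against a due date $d$ are
\begin{align*}
T&=\max(0,c-d), & U&=\mathbf{1}[c>d], & L&=c-d,\\
E&=\max(0,d-c), & D&=|c-d|, & \SD&=(c-d)^2.
\end{align*}
For such a cost $f$, agent $a$ pays $f(\tau,\sigma_a)=\sum_j f(C_j(\tau),d_{j,a})$. The rules $\Sigma$-$f$, $\max$-$f$ and $L_p$-$f$ minimize the sum, the maximum and the $L_p$-norm of these $n$ numbers. A rule is \emph{strongly $\np$-hard} if comparing its optimum with a given threshold is $\np$-hard for polynomially bounded lengths.

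The polynomial cases in Table~\ref{tab:main} are immediate. The rule $\Sigma$-$L$ sorts the jobs by length. For the other costs, $\sigma_1$ is optimal when $n=1$. For $\Sigma$-$D$ it is also optimal when $n=2$, by the triangle inequality. Reversing both $\tau$ and $\sigma_a$ negates every difference $C_j(\tau)-d_{j,a}$. Hence each of our results for $T$ also holds for $E$, and we prove it only for $T$.

We reduce from two standard problems~\cite{GJ}. \textsc{Exact Cover by 3-Sets} asks whether some of the given triples $S_1,\dots,S_k\subseteq[3q]$ partition $[3q]$; it is $\np$-hard. In \textsc{3-Partition} we are given $\mu\ge2$ and integers $s_1\le\dots\le s_{3\mu}$ with sum $\mu B$ and $B/4<s_i<B/2$. The question is whether they split into $\mu$ triples of sum $B$; it is strongly $\np$-hard.

\section{Computational Results}

\subsection{Sum of Delay Costs}

\subsubsection{Total Tardiness.}

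\begin{theorem}\label{thm:T}
For every fixed $n\ge2$, the rules $\Sigma$-$T$ and $\Sigma$-$E$ are strongly $\np$-hard.
\end{theorem}

The proof has three steps. We first show that covering a line by intervals is hard when the intervals form two non-crossing families. We then simulate each family by jobs of one weight. Finally, we realize the weights $1$ and $2$ by two preferred schedules.

An instance of \textsc{Two-Colour Cover} has intervals $[u_i,v_i)$, $i\in[N]$, whose $2N$ endpoints are the numbers $1,\dots,2N$. Interval $i$ has a positive integer size $s_i$, a positive integer cost $c_i$, and one of two colours. Any two intervals of the same colour are nested or disjoint. We are also given integer demands $\Delta_t\ge0$ for $t\in[2N-1]$ and a budget. A set of intervals is a \emph{cover} if, for each $t$, its members containing $t$ have total size at least $\Delta_t$. We ask for a cover within the budget.

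\begin{lemma}\label{lem:cover}
\textsc{Two-Colour Cover} is strongly $\np$-hard.
\end{lemma}

\begin{proof}
We reduce from \textsc{Exact Cover by 3-Sets}, at first allowing shared endpoints. For $r\in[3q]$ and $i\in[k]$, put a point $(r,i)$ at position $(r-1)k+i$ if $r$ is odd, and at position $rk+1-i$ if $r$ is even. These points form \emph{row} $r$. Put all points $(0,i)$ at $0$ and all points $(3q+1,i)$ at $3qk+1$.

For $0\le r\le 3q$, the \emph{long} interval $I_{r,i}$ runs from $(r,i)$ to $(r+1,i)$. Its colour is the parity of $r$, and its size is
\[
s_{r,i}=2+|\{x\in S_i: x>r\}|.
\]
Any two neighbouring points of a row are joined by a \emph{short} interval of size $1$ and of either colour. Long intervals with the same $r$ are nested, long intervals whose values of $r$ differ by at least two are disjoint, and short intervals cross nothing. So the colouring is valid.

The segment $[z,z+1)$, for $0\le z\le 3qk$, has demand $5q-\lfloor z/k\rfloor$. An interval costs its size times its length, and the budget is the sum of the demands. Thus a cover is within the budget if and only if it meets every demand with equality.

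Consider such a cover, and let $x_{r,i}\in\{0,1\}$ indicate whether it contains $I_{r,i}$. At a point $(r,i)$ of row $r$, let $y^-$ and $y^+$ indicate whether it contains the short interval ending and starting there, respectively. Set $y^-=0$ at the first point of the row and $y^+=1$ at the last one. Comparing the two segments next to the point gives
\begin{equation}\label{eq:flow}
s_{r-1,i}\,x_{r-1,i}+y^-=s_{r,i}\,x_{r,i}+y^+ .
\end{equation}
Long intervals have size at least $2$, so $x_{r,i}=x_i$ does not depend on $r$. Then $y^+-y^-=\mathbf 1[r\in S_i]\,x_i$. Summing along row $r$ shows that exactly one triple with $x_i=1$ contains $r$.

Conversely, given an exact cover of $[3q]$, take all long intervals of its $q$ triples. In row $r$, take the short intervals to the right of the point $(r,i)$ of the chosen triple $S_i\ni r$. The first segment gets load $5q$ and~\eqref{eq:flow} holds everywhere, so all demands are met with equality.

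To separate the endpoints, replace each position by a run of points. List first the intervals ending there, shortest first, and then those starting there, longest first. Give the new segments demand $0$, and keep all sizes and costs. This preserves nesting, disjointness and the set of covers.
\end{proof}

An instance of \textsc{Backlog} has periods $0,\dots,K-1$ with nonnegative integer demands, a budget $\beta$, and a set of items. Item $j$ has a positive integer size $q_j$, a positive integer weight $w_j$, and a release period $r_j\in[K-1]$. A \emph{plan} $e$ chooses $e_j\in\{r_j,\dots,K\}$ for each item, which then \emph{waits} in periods $r_j,\dots,e_j-1$. The plan is \emph{feasible} if in each period the waiting items have total size at least the demand. We ask for a feasible plan with $\cost(e)=\sum_j w_j(e_j-r_j)\le\beta$. Note that $\cost(e)$ is the waiting weight summed over all periods.

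\begin{lemma}\label{lem:backlog}
For any fixed positive integers $w<w'$, \textsc{Backlog} is strongly $\np$-hard when all weights lie in $\{w,w'\}$.
\end{lemma}

\begin{proof}
Take an instance of \textsc{Two-Colour Cover} with budget $\beta_0$, and let $w_i\in\{w,w'\}$ encode the colour of interval $i$. After scaling the costs and the budget, each $\delta_i=c_i/w_i$ is an integer. Put
\[
\hat s=1+\sum_i s_i,\qquad h_i=(2N-u_i)\hat s,\qquad R=1+\sum_i(2h_i+s_i),\qquad \Lambda=\beta_0+1+\max_i\delta_i .
\]
Interval $i$ has two items of weight $w_i$:
\begin{itemize}
\item $A_i^-$, of size $w_iR+h_i$, released in period $\Lambda u_i$;
\item $A_i^+$, of size $w_iR+h_i+s_i$, released in period $\Lambda u_i-\delta_i$.
\end{itemize}
There are $K=(2N+1)\Lambda$ periods, divided into \emph{blocks} $0,\dots,2N$ of $\Lambda$ periods each. Let $\calI_t$ be the set of intervals containing $t$, let $W_t=\sum_{i\in\calI_t}w_i$, and let $\Delta_0=\Delta_{2N}=0$. Every period of block $t$ has demand
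\[
\Delta_t+\sum_{i\in\calI_t}(w_iR+h_i).
\]
The budget is $\beta=\beta_0+\Lambda\sum_tW_t$.

Given a cover $X$ of cost at most $\beta_0$, set $e_j=\Lambda v_i$ for $j=A_i^+$ if $i\in X$, and for $j=A_i^-$ if $i\notin X$. No other item waits. This plan is feasible and costs $\Lambda\sum_tW_t+\sum_{i\in X}c_i\le\beta$.

Conversely, take a feasible plan of cost at most $\beta$. Items of total weight $W$ have total size less than $(W+1)R$. So in each period of block $t$ the waiting weight is at least $W_t$. Call the difference the \emph{excess} of the period. The excesses sum to at most $\beta_0$, so one of the first $\beta_0+1$ periods of block $t$ has no excess. Let $Z_t$ be the set of items waiting in that period. By the choice of $\Lambda$, the items released up to that period are exactly those of the intervals with $u_i\le t$. Also $Z_0=\emptyset$.

Let $t\in[2N]$ be an endpoint of interval $i$. Define $Z'_{t}=Z_{t-1}\cup\{A_i^-,A_i^+\}$ if $t=u_i$, and $Z'_{t}=Z_{t-1}$ if $t=v_i$. Then $Z_t\subseteq Z'_t$, and in both cases the set $O_t=Z'_t\setminus Z_t$ has weight exactly $w_i$. The sets $O_t$ are pairwise disjoint. If $w_i=w$, then $O_t$ is a single item of weight $w$. The number of such endpoints $t$ equals the number of items of weight $w$, so these sets use up all such items. Therefore each remaining $O_t$ is a single item of weight $w'$.

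We show by induction that $Z_t$ consists of exactly one item of each interval in $\calI_t$. It suffices to show that the item in $O_t$ belongs to $i$. Suppose that it belongs to $i'\ne i$. Then $i'\in\calI_{t-1}$, and $i'$ has the colour of $i$. We have $u_{i'}<u_i$. This is clear if $t=u_i$. If $t=v_i$, the two intervals intersect and $v_{i'}>v_i$, so $i$ is nested in $i'$. Hence $h_{i'}\ge h_i+\hat s$, and the size of $Z_t$ is at most
\[
\sum_{k\in\calI_t}(w_kR+h_k)+h_i-h_{i'}+\sum_ks_k<\sum_{k\in\calI_t}(w_kR+h_k).
\]
This is below the demand, a contradiction.

Let $X=\{i:A_i^+\in Z_{u_i}\}$. For $i\in\calI_t$, the item of $i$ in $Z_t$ is $A_i^+$ exactly when $i\in X$. As $Z_t$ meets the demand of block $t$, the set $X$ is a cover. For $i\in X$ and $t=u_i$ we have $Z_t=Z_{t-1}\cup\{A_i^+\}$. All these items wait throughout the last $\delta_i$ periods of block $t-1$, and so these periods have total excess at least $w_i\delta_i=c_i$. Distinct intervals use distinct blocks. Thus $X$ costs at most $\beta_0$.
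\end{proof}

Each preferred schedule must account for every unit of time, so we cannot prescribe due dates freely. In the following \emph{frame}, the two agents take turns in enforcing the demands. While one of them enforces a demand, the other has room to place items. We will use the frame for both $T$ and $U$.

Fix a \textsc{Backlog} instance with total size $q$. For $0\le t<K$, let $b_t$ be the minimum, over the periods $t'\ge t$, of the total size released up to $t'$ minus the demand of $t'$. A plan is feasible if and only if
\begin{equation}\label{eq:cap}
\sum_{j:\,e_j\le t}q_j\le b_t\qquad\text{for all } 0\le t<K.
\end{equation}
If $b_0<0$, no plan is feasible and our reductions output a fixed no-instance. So assume that $0=b_0\le\dots\le b_{K-1}\le q$, and put $b_{-1}=0$ and $b_K=q$.

The frame has two positive integer parameters, $M$ and $\ell$. Let $Q=Mq$. Item $j$ becomes a job of length $Mq_j$. We add unit jobs $z_1,\dots,z_{K\ell}$, called \emph{grains}. For $0\le t<K$, \emph{wall} $t$ is the sequence $z_{t\ell+1},\dots,z_{(t+1)\ell}$, and its grain $z_k$ has \emph{target} $k+Mb_t$. Agent 1 owns the even walls and agent 2 owns the odd walls.

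The preferred schedule of each of these two agents begins with a \emph{head} made of $K$ parts, numbered from $0$. Part $t$ is wall $t$ if she owns it. Otherwise it is \emph{gap} $t$, the time interval
\[
[\,t\ell+Mb_{t-1},\;(t+1)\ell+Mb_{t+1}\,),
\]
whose length is between $\ell$ and $\ell+Q$. A gap will be filled with items and with new jobs called \emph{fillers}. The due date of every grain for its owner is then its target. A grain is \emph{overdue} at an integer time $\theta$ if its target is at most $\theta$ and it completes after $\theta$.

For a plan $e$, let $\tau(e)$ be the following sequence: the items with $e_j=0$, wall $0$, the items with $e_j=1$, wall $1$, and so on, ending with the items with $e_j=K$.

\begin{lemma}\label{lem:frame}
\textup{(a)} If $e$ is feasible, then in $\tau(e)$ every grain completes by its target, and item $j$ completes in $[e_j\ell,\,e_j\ell+Q]$.

\textup{(b)} Take any schedule of the grains, the items and possibly other jobs. Suppose that for each $0\le t<K$ fewer than $M$ grains are overdue at some integer time $\theta_t\in(t\ell,(t+1)\ell]$. Let $e_j$ be the least $t\ge r_j$ with $C_j\le\theta_t$, or $K$ if there is none. Then $e$ is feasible. Moreover, less than $2Q$ time is spent on jobs other than grains before $\theta_{K-1}$.
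\end{lemma}

\begin{proof}
Part (a) follows from~\eqref{eq:cap}. For (b), every grain $z_k$ with $k\le\theta_t-Mb_t$ lies in one of the walls $0,\dots,t$, so its target is at most $\theta_t$. Hence more than $\theta_t-Mb_t-M$ grains are complete at $\theta_t$. Thus less than $M(b_t+1)\le2Q$ time has been spent on other jobs. The items with $e_j\le t$ are complete at $\theta_t$, so their total size is less than $b_t+1$. This is~\eqref{eq:cap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:T}]
We reduce from \textsc{Backlog} with weights $1$ and $2$. Let $\omega=\sum_jw_j$, and use the frame with
\[
\rho=6(\omega+K),\qquad M=\rho(K^2+\beta+1),\qquad g=(K+3)Q,\qquad \ell=\rho g .
\]
Agent 1 \emph{cares} about all items, and agent 2 about the items of weight $2$. An agent fills her gap $t$ with three things, in this order: the items she cares about that are released in period $t$, one filler $F_t$, and the items she cares about that are released in period $t+1$. The length of $F_t$ is whatever fills the gap, so it lies in $[\ell-Q,\ell+Q]$. In particular it exceeds $2Q$.

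For $t\in[K-1]$, exactly one of the gaps $t-1$ and $t$ belongs to a given agent. Hence item $j$ occurs in exactly $w_j$ heads, once in each, with a due date within $2Q$ of $r_j\ell$. The filler $F_t$ occurs in one head, with a due date within $Q$ of $(t+1)\ell$. Agents $3,\dots,n$ have empty heads.

We add one more job $G$. Each preferred schedule consists of the head, then $G$, and then the remaining jobs in any order. Let $\Pi$ be the total length of the jobs other than $G$, and let $\Gamma$ be the sum over the agents of $\Pi$ minus the length of the head. The threshold and the length of $G$ are
\[
V=\Gamma+\bigl(K^2+\beta+\tfrac12\bigr)\ell,\qquad p_G=V+\Pi+1 .
\]
All numbers, including the number of jobs, are polynomially bounded.

If $G$ is not last, then the last job has a due date at most $\Pi$ in some head, and its tardiness exceeds $V$. If $G$ is last, it contributes $\Gamma$, and all due dates that come after $G$ are met. So the question is whether the other jobs can be ordered with \emph{head tardiness} at most $(K^2+\beta+\frac12)\ell$, counting only the due dates in the heads.

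Suppose that $e$ is feasible and $\cost(e)\le\beta$. Run $\tau(e)$ and then $F_0,\dots,F_{K-1}$. By Lemma~\ref{lem:frame}(a), the grains cost nothing and item $j$ costs at most $w_j((e_j-r_j)\ell+3Q)$. The filler $F_t$ completes by $K\ell+Q+(t+1)(\ell+Q)$, so it costs at most $K\ell+g$. The head tardiness is at most
\[
(K^2+\beta)\ell+(\omega+K)g=\bigl(K^2+\beta+\tfrac16\bigr)\ell .
\]

Conversely, take an order with head tardiness at most $(K^2+\beta+\frac12)\ell$. This is less than $Mg$. The tardiness of the grains is the number of overdue grains summed over all integer times. Hence for each $t$ there is a time $\theta_t\in((t+1)\ell-g,(t+1)\ell]$ with fewer than $M$ overdue grains. Let $e$ be the feasible plan given by Lemma~\ref{lem:frame}(b).

If $e_j>r_j$, then $C_j>\theta_{e_j-1}>e_j\ell-g$. So every item $j$ costs at least $w_j((e_j-r_j)\ell-2g)$. By the last claim of the lemma, no filler starts before $K\ell-g-2Q$. The $i$-th filler in the order therefore completes no earlier than $K\ell-g-2Q+i(\ell-Q)$, and the fillers cost at least
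\[
\sum_{i=1}^K\bigl(K\ell-g-2Q+i(\ell-Q)\bigr)-\sum_{i=1}^K(i\ell+Q)\ \ge\ K^2\ell-2Kg .
\]
The head tardiness is thus at least $(K^2+\cost(e))\ell-2(\omega+K)g=(K^2+\cost(e)-\frac13)\ell$. It follows that $\cost(e)\le\beta+\frac56$. Since $\cost(e)$ is an integer, $\cost(e)\le\beta$.
\end{proof}

The same estimates show that Lawler's algorithm cannot be extended even to two weights, unless $\mathrm P=\np$.

\begin{corollary}\label{cor:wT}
For any fixed positive integers $w<w'$, the problem $1||\sum w_jT_j$ is strongly $\np$-hard when all weights lie in $\{w,w'\}$.
\end{corollary}

\begin{proof}
Start from Lemma~\ref{lem:backlog}, use the parameters of the last proof, and keep only the items and the grains. Item $j$ has weight $w_j$ and due date $r_j\ell$. A grain has weight $w$ and is due at its target. A feasible plan of cost at most $\beta$ gives weighted tardiness at most $\beta\ell+\omega Q<(\beta+\frac12)\ell$. Conversely, a schedule with weighted tardiness at most $(\beta+\frac12)\ell$ gives, as above, a feasible plan $e$ with $\cost(e)-\frac13\le\beta+\frac12$.
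\end{proof}

\subsubsection{Number of Late Jobs.}

For unit penalties we put a different covering instance into the frame. It has one item for each way of assigning a number to a triple, in the spirit of Yuan's reduction for deadlines~\cite{Yuan}.

\begin{theorem}\label{thm:U}
For every fixed $n\ge2$, the rule $\Sigma$-$U$ is strongly $\np$-hard.
\end{theorem}

\begin{proof}
We reduce from \textsc{3-Partition}. Let $R=3\mu(B+\mu)$ and $K=8\mu+1$. For $i\in[3\mu]$ and $k\in[\mu]$ we create an item $j=(i,k)$ with
\[
q_j=(R+s_i)(R-k),\qquad r_j=2i-1,\qquad r'_j=6\mu+2k .
\]
Period $2i-1$ has demand $iR(R-\mu)$, and period $6\mu+2k-1$ has demand $(3R+B)\sum_{k'=k}^{\mu}(R-k')$. All other demands are $0$. Weights play no role here. The \emph{penalty} of a plan is the number of items with $e_j>r_j$ plus the number of items with $e_j>r'_j$.

We claim that a feasible plan of penalty at most $3\mu$ exists if and only if a 3-partition exists. Given a 3-partition, set $e_j=r'_j$ for the items $j=(i,k)$ such that $s_i$ lies in triple $k$, and set $e_j=r_j$ for the others. This plan is feasible and has penalty $3\mu$.

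Conversely, take a feasible plan of penalty at most $3\mu$, and let $X=\{j:e_j>r_j\}$. Every size is at most $R(R+B)$, and $(i-1)(R+B)<i(R-\mu)$ for $i\le3\mu$. So period $2i-1$ forces $X$ to contain at least $i$ items with first index at most $i$. Hence $|X|=3\mu$, and $e_j\le r'_j$ for all $j$. Moreover, the $i$-th smallest first index in $X$ is at most $i$. Therefore $\sum_{(i,k)\in X}s_i\le\mu B$, with equality only if these numbers form the input multiset. Put
\[
y_k=\sum_{i:\,(i,k)\in X}(R+s_i)-(3R+B),\qquad Y_k=\sum_{k'=k}^{\mu}(R-k')\,y_{k'} .
\]
We have just shown that $\sum_ky_k\le0$. Only items of $X$ with second index at least $k$ can wait in period $6\mu+2k-1$, so $Y_k\ge0$. Summation by parts gives
\[
\sum_{k=1}^\mu y_k=\frac{Y_1}{R-1}+\sum_{k=2}^\mu Y_k\Bigl(\frac1{R-k}-\frac1{R-k+1}\Bigr).
\]
All coefficients are positive, so every $Y_k$, and hence every $y_k$, is zero. Thus $X$ uses exactly the input multiset. As $R>B$, the equation $y_k=0$ says that $X$ has three items with second index $k$, whose numbers sum to $B$. This proves the claim.

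Now use the frame with
\[
V=3\mu+8\mu+(n-1)(8\mu+2),\qquad M=V+1,\qquad \ell=9Q .
\]
Gap $t$ holds a filler of length $4Q$, then the items with $r_j=t$ or $r'_j=t$, and then a second filler, whose length is at least $4Q$. The due dates of these items lie in $[t\ell+Q,(t+1)\ell]$. Each item occurs once in each head, since $r_j$ is odd and $r'_j$ is even. The heads of agents 1 and 2 contain $8\mu$ and $8\mu+2$ fillers, respectively. After her head, each of these agents lists the grains she does not own, and then the other agent's fillers in their original order. Agents $3,\dots,n$ are copies of agent 2.

Given a 3-partition, take the plan $e$ described above. Run $\tau(e)$, then the fillers of agent 1, and then those of agent 2, each group in its original order. The grains meet their targets. They also complete by $K\ell+Mb_{K-1}$, which is no later than the end of either head, so they are late for nobody. A filler is not late for an agent who lists it after her head. At most $3\mu$ items are late for agent 1, and none for the other agents. The total cost is at most $V$.

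Conversely, take a schedule of cost at most $V$. Fewer than $M$ grains are late, so Lemma~\ref{lem:frame}(b) applies with $\theta_t=(t+1)\ell$ and gives a feasible plan $e$. It also shows that every filler completes after $K\ell+2Q$, when both heads have ended. So the fillers cost at least $V-3\mu$. If $e_j>t$ for some $t\in\{r_j,r'_j\}$, then $C_j>(t+1)\ell$, and $j$ is late for the agent who has gap $t$. Hence the penalty of $e$ is at most $3\mu$.
\end{proof}

\subsubsection{Deviations.}

The squared deviation pulls each job towards its mean due date. As in Durand's reductions~\cite{Durand}, the agents can thus attract jobs to a place that none of them proposes.

\begin{theorem}\label{thm:SD}
For every fixed $n\ge2$, the rule $\Sigma$-$\SD$ is strongly $\np$-hard.
\end{theorem}

\begin{proof}
Let $\bar d_j$ be the mean due date of job $j$. The objective equals $n\Phi$ plus a known constant, where $\Phi=\sum_j(C_j-\bar d_j)^2$. We reduce from \textsc{3-Partition}. Put
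\[
c=4\mu(B+1),\qquad\Lambda=(8\mu+8)c,\qquad V_0=(\mu+1)(\Lambda+c)^2+3\mu c^2,\qquad M=1200V_0 .
\]
A direct calculation gives $(\mu+2)(\Lambda-c)^2>V_0$. We ask whether some schedule has $\Phi\le M^2V_0$.

We state lengths in units of $M$. There are $4\mu+1$ \emph{big} jobs: items of lengths $s_1,\dots,s_{3\mu}$, then $\mu$ fillers of length $B$, and a job $O$ of length $\mu B$. All other jobs are grains of length $1/M$. The agents agree on the time slot of every grain. The runs of grains divide the time axis as follows:
\begin{enumerate}
\item a left window of length $\mu B$, followed by a run of length $(n-1)\Lambda$;
\item $\mu$ middle windows of length $B$, separated by runs of length $1$;
\item a run of length $\Lambda$, followed by a right window of length $\mu B$.
\end{enumerate}
Every agent puts the fillers in the middle windows. Agent 1 puts the items on the left and $O$ on the right, and all other agents do the opposite.

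Measure time from the start of the first middle window. The left, middle and right windows lie within $c/2$ of $-(n-1)\Lambda$, $0$ and $\Lambda$, respectively. This remains true if we enlarge each window by $1/3$ into the adjacent runs. The mean due dates of the items and the fillers are within $c/2$ of $0$, and that of $O$ is within $c/2$ of $-(n-2)\Lambda$.

Given a 3-partition, put its triples in the middle, $O$ on the left and the fillers on the right, and leave the grains in their slots. Then $\Phi\le M^2V_0$.

Conversely, suppose that $\Phi\le M^2V_0$, and let $x=M/3$. If a big job occupied $x$ consecutive grain slots, then at least $x/2$ grains would each be displaced by at least $x/4$ slots. This would give $\Phi\ge x^3/32=M^3/864>M^2V_0$. So every big job lies within one enlarged window. The big jobs of a middle window have integer total length at most $B+2/3$, and hence at most $B$. There are at most three of them, and if there are three, all are items. Each big job on the left or on the right contributes at least $M^2(\Lambda-c)^2$ to $\Phi$, so there are at most $\mu+1$ such jobs. Thus $3\mu$ big jobs are in the middle, and they form a 3-partition.
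\end{proof}

Durand~\cite{Durand} proved that $\Sigma$-$D$ is $\np$-hard for $n=3$ and for $n=4$, by reductions from \textsc{3-Partition} with polynomially bounded lengths. Padding gives the remaining cases.

\begin{proposition}\label{prop:D}
For every fixed $n\ge3$, the rule $\Sigma$-$D$ is strongly $\np$-hard.
\end{proposition}

\begin{proof}
It suffices to pass from $n$ to $n+2$ agents. Take an instance with total length $P$ and threshold $V$. Add jobs $G$ and $G'$ of length $V+P+1$, and replace each $\sigma_a$ by $(G,\sigma_a,G')$. Add two agents with schedules $\sigma'=(\sigma_1,G,G')$ and $\sigma''=(G,G',\sigma_1)$. These two together pay at least $D(\sigma',\sigma'')$, with equality for every schedule of the form $(G,\tau,G')$. Any schedule of another form costs agent 1 more than $V$. So the new threshold $V+D(\sigma',\sigma'')$ can be met if and only if the old one can.
\end{proof}

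\subsection{$L_p$-norm of Delay Costs, $p>1$}

The two-agent reduction in~\cite{PRS} starts from \textsc{Partition}, and so it gives only weak hardness. It uses pairs of equally long jobs to move cost from one agent to the other. Combined with Theorem~\ref{thm:T}, this device gives strong hardness.

\begin{theorem}\label{thm:Lp}
For every $p>1$, the rules $L_p$-$\{T,E\}$ and $\max$-$\{T,E\}$ are strongly $\np$-hard for two agents.
\end{theorem}

\begin{proof}
Let $1<p\le\infty$. Take a two-agent instance of $\Sigma$-$T$ with a polynomially bounded threshold $V$. Put $V$ pairs of unit jobs in front of both preferred schedules. The agents list the pairs in the same order, and they disagree within each pair. We ask for a schedule whose cost vector has norm at most $\|(V,V)\|_p$.

Suppose that a schedule of the original jobs has costs $c_1$ and $c_2$ with $c_1+c_2\le V$. Precede it by the pairs, ordering $c_1$ of them as agent 1 wishes and the others as agent 2 wishes. The new costs are $V$ and $c_1+c_2\le V$.

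Conversely, a cost vector of norm at most $\|(V,V)\|_p$ has sum at most $2V$. Suppose that a job $x$ of the first pair is not in the first two positions. Swap it with a job $y$ outside the pair that is. Since $x$ is a shortest job, no job between them is delayed, $x$ completes no later than $y$ did, and $y$ completes when $x$ did. Both agents give $x$ an earlier due date than $y$, so by convexity no cost increases. Repeating this, we bring all pairs to the front in their common order. They then contribute $V$ to the sum, and the original jobs contribute at most $V$.
\end{proof}

\subsection{Approximating the Total Tardiness}

The instances in Theorem~\ref{thm:T} have polynomially bounded integer optima, so an FPTAS would solve them exactly. We now show that a PTAS exists.

\begin{theorem}\label{thm:ptas}
For every fixed $n$, the rules $\Sigma$-$T$ and $\Sigma$-$E$ have a PTAS, even with lengths encoded in binary. So does $1||\sum w_jT_j$ with arbitrary weights.
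\end{theorem}

We treat these problems together. Job $j$ has an integer $d_j\ge0$ and a convex cost function $f_j$, with integer values at integer times. The function is zero up to $d_j$, and after $d_j$ its slopes lie in $[w_j,\kappa w_j]$, where $w_j>0$ and $\kappa$ is a constant. For $\Sigma$-$T$ take $d_j=\min_ad_{j,a}$, $w_j=1$ and $\kappa=n$. For weighted tardiness take $\kappa=1$. Let $P$ be the maximum of $\sum_jp_j$ and all $d_j$.

Integer deadlines $e_j\ge d_j$ can all be met, by running the jobs in order of their deadlines, if and only if
\begin{equation}\label{eq:dead}
\sum_{j:\,d_j\le t<e_j}p_j\ \ge\ \Delta_t:=\sum_{j:\,d_j\le t}p_j-t\qquad\text{for all integers }t\ge0 .
\end{equation}
So we minimize $\sum_jf_j(e_j)$ subject to~\eqref{eq:dead}. Put $\Delta_t=0$ for $t<0$.

We use the relaxation that Rohwedder and Wiese~\cite{RW} devised for weighted flow time, adapted to convex costs and with few shifts in the manner of Chan~\cite{Chan}. Fix an integer $\gamma\ge3$, and parameters $r\in[\gamma]$ and $h\in\{0,\dots,\gamma-2\}$. Let $\lambda_0=1$ and $\lambda_i=\gamma^{r+(i-1)\gamma}$ for $i\ge1$. Let $H\ge1$ be the least index with $\lambda_H\ge P$, and let $o=h(\lambda_H-1)/(\gamma-1)$. For $0\le i\le H$, the \emph{cells} of level $i$ are the intervals $[o+k\lambda_i,\,o+(k+1)\lambda_i)$ with $k\in\mathbb Z$. A cell of level $i\ge1$ splits into at most $\gamma^\gamma$ cells of level $i-1$, its children.

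For a job $j$, let $a_0=d_j$. For $i\in[H]$, let $a_i$ be the first level-$i$ boundary at or after $d_j+\lambda_i$, so that $\lambda_i\le a_i-d_j<2\lambda_i$. The interval $[a_{i-1},a_i)$ meets at most two cells of level $i$. Its intersections with them are \emph{pieces} of $j$, \emph{hosted} by these cells. Each piece is a union of children of its host.

An \emph{option} of a piece is an initial part of it that is a union of children of its host. Its \emph{price} is the value of $f_j$ at its right end, or $0$ if it is empty. A \emph{selection} chooses one option for every piece, with no consistency required between pieces. It is \emph{valid} if, for each integer $t$, the jobs whose chosen options contain $t$ have total length at least $\Delta_t$. Given a valid selection, let $e_j$ be the rightmost end of a nonempty option of $j$, or $d_j$ if there is none. These deadlines satisfy~\eqref{eq:dead}, and they cost at most the price of the selection.

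\begin{lemma}\label{lem:relax}
For some $r$ and $h$ there is a valid selection of price at most $\bigl(1+\frac{9\kappa+48}{\gamma}\bigr)\mathrm{OPT}$.
\end{lemma}

\begin{proof}
Choose $r$ and $h$ uniformly at random, and fix optimal deadlines, all at most $P$. Consider a job with $x=e-d>0$, dropping the index $j$. Let $i$ satisfy $a_{i-1}<e\le a_i$. Round $e$ up to a level-$(i-1)$ boundary $e'$, and choose the options that cover exactly $[d,e')$. Doing this for all such jobs gives a valid selection.

Put $\eta=\lambda_{i-1}/x\le1$ if $i\ge2$, and $\eta=0$ if $i=1$. The bounds on the slopes give $f(e')\le(1+\kappa\eta)f(e)$. By convexity, a piece of level $i'<i$ costs at most $(2\lambda_{i'}/x)f(e)$, so all such pieces cost at most $8\eta f(e)$ together. The job therefore pays at most
\[
\bigl(\nu(1+\kappa\eta)+8\eta\bigr)f(e)\le(2\kappa+10)f(e),
\]
where $\nu=2$ if $(d,e)$ contains a level-$i$ boundary, and $\nu=1$ otherwise.

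Let $\gamma^k\le x<\gamma^{k+1}$. With probability $1-2/\gamma$, neither $k$ nor $k+1$ is congruent to $r$ modulo $\gamma$. Fix such an $r$. Then $\eta\le1/\gamma$. Also $\lambda_i>x/2$, which forces $\lambda_i\ge\gamma^{k+2}$. So all level-$i$ boundaries are congruent to $h(\gamma^{k+2}-1)/(\gamma-1)$ modulo $\gamma^{k+2}$. For distinct $h$ these residues are at cyclic distance at least $\gamma^{k+1}>x$. Hence $\nu=2$ for at most one value of $h$.

Thus, with probability at least $1-4/\gamma$, the job pays at most $(1+(\kappa+8)/\gamma)f(e)$. Taking expectations and summing over the jobs proves the lemma.
\end{proof}

Without release dates there is only one constraint for each time. This lets us solve the relaxation almost exactly by dynamic programming over prices.

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
Fix $\varepsilon>0$, take $\gamma\ge\max\{3,(9\kappa+48)/\varepsilon\}$, and try all $r$ and $h$. Let $Z$ be the least price of a valid selection. By Lemma~\ref{lem:relax}, it suffices to find a valid selection of price at most $(1+\varepsilon)(1+2\varepsilon)Z$.

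If $Z=0$, the empty selection is valid. Otherwise, by trying powers of two, we may assume that we know some $Z'\in[Z,2Z)$. Let $N\le2mH$ be the number of pieces. Round all prices up to multiples of $\varepsilon Z'/N$, and use this amount as the unit. The least price is now at most $(1+2\varepsilon)Z$, and at most $N(1+1/\varepsilon)$ units.

All pieces and all positive demands lie in $[0,3\lambda_H)$. Make the at most four level-$H$ cells meeting this interval the children of a new root. A cell is \emph{active} if it or a descendant hosts a piece. There are at most $NH+1$ active cells. A selection \emph{for a cell} $C$ involves only the pieces hosted by $C$ and its descendants. Its \emph{deficit} is the maximum, over integers $t\in C$, of $\Delta_t$ minus the total length of the jobs whose chosen options contain $t$. For an inactive cell this is $\max_{t\in C}\Delta_t$, which is attained at the first point of $C$ or at some $d_j$.

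We proceed bottom-up. For each active $C$ and each integer $0\le c\le N(1+1/\varepsilon)$, we compute a selection for $C$ with two properties:
\begin{enumerate}
\item its price is at most $(1+\varepsilon)c$;
\item its deficit is no larger than that of any selection for $C$ of price at most $c$.
\end{enumerate}
At the root, the least $c$ that yields a deficit at most $0$ then gives the required selection.

Let $C$ have children $C_1,\dots,C_k$. Enumerate all integer budgets with $c_0+c_1+\dots+c_k\le c$. For $i\in[k]$, take the selection computed for $(C_i,c_i)$, or the empty one if $C_i$ is inactive, and let $z_i$ be its deficit. An option of a piece hosted by $C$ covers each child entirely or not at all. So it remains to choose these options, at total price at most $c_0$, so as to minimize $z$ subject to
\[
z+y_i\ge z_i\qquad\text{for all } i\in[k],
\]
where $y_i$ is the total length of the jobs whose options cover $C_i$.

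This is a knapsack problem of constant dimension, and we use the standard method of~\cite{FC}. Let $g=\lceil(k+1)/\varepsilon\rceil$. If $C$ hosts at most $g$ pieces, try all choices. Otherwise guess the $g$ most expensive options of an optimal choice. For the other pieces, allow only options that cost no more than the cheapest guessed one, and hence at most $c_0/g$. Compute an optimal vertex of the linear relaxation, skipping guesses for which it is infeasible. Apart from nonnegativity and one equation for each piece, it has $k+1$ constraints. So at most $k+1$ pieces are split among several options. Give each of them the longest option that it uses. No $y_i$ decreases, and the price grows by at most $(k+1)c_0/g\le\varepsilon c_0$.

Keep the outcome with the least deficit. Every outcome has the first property. For the second, take a best selection for $C$ of price at most $c$, and consider the budgets $c_0,\dots,c_k$ that it spends. By induction, our values $z_i$ are no larger than its deficits on the children. For the correct guess, its options at $C$ are feasible for the linear relaxation. So our deficit is no larger than its deficit. Since $k\le\gamma^\gamma$ is a constant and $H=O(\log P)$, the running time is polynomial.
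\end{proof}

\section{Discussion and Conclusions}

A small population does not make cost-based collective scheduling tractable. For tardiness, earliness, late jobs and squared deviation, strong hardness begins with the second agent. For absolute deviation it begins with the third. For total tardiness and any fixed $n\ge2$, the approximability is settled too: there is a PTAS, and there is no FPTAS unless $\mathrm P=\np$.

The exponent of our scheme grows quickly with $n$ and $1/\varepsilon$, so it is not a practical algorithm. We have not obtained a PTAS when $n$ is part of the input. In that case the slope of a job's cost can jump by an unbounded factor, and the rounding in Lemma~\ref{lem:relax} no longer suffices. We leave this question open.

\end{document}
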